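\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Exact}{\operatorname{Exact}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\begin{document}

\title{Fourier Dimension Estimates for Sets of Exact Approximation Order: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Fraser and Wheeler that the set $\Exact(\psi)$ has positive Fourier dimension when $q^2\psi(q)\to0$ and $\psi$ has order less than $\frac{13+\sqrt{73}}{8}$. The analysis uses only the Cauchy--Schwarz inequality and summation by parts. The same proof covers every finite order and does not require $\psi$ to be monotonic.
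\end{abstract}

\section{Introduction}
\subsection{Metrical Diophantine approximation}
Given $\psi:\mathbb N\to(0,\infty)$, let $E(\psi)$ be the set of real $x$ for which
\begin{equation}\label{upper}
|x-p/q|\le\psi(q)\quad\text{for infinitely many }(p,q)\in\mathbb Z\times\mathbb N.
\end{equation}
By Dirichlet's theorem $E(q^{-2})=\mathbb R$. For $\tau>2$, the Jarn\'ik--Besicovitch theorem gives the set $E(q^{-\tau})$ of \textbf{well-approximable numbers} Hausdorff dimension $2/\tau$. At the other extreme lie the \textbf{badly-approximable numbers}, the irrationals with bounded partial quotients.

\subsection{Fourier dimension and normal numbers}
A set $E\subset\mathbb R$ has \textbf{positive Fourier dimension} if it contains the support of a Borel probability measure $\mu$ with $|\hat\mu(\xi)|\lesssim|\xi|^{-\delta}$ for some $\delta>0$. Such a set contains normal numbers, by a criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}. Kaufman constructed measures of this kind on both the well-approximable numbers \cite{K81} and the badly-approximable numbers \cite{K80}. The second construction was refined by Queff\'elec and Ramar\'e \cite{QR}.

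\subsection{Sets of exact approximation order}
The set $\Exact(\psi)$, studied by Bugeaud \cite{Bug}, consists of those $x\in E(\psi)$ such that, for every $\eta\in(0,1)$,
\begin{equation}\label{lower}
|x-p/q|\ge(1-\eta)\psi(q)\quad\text{for all $p$ and all sufficiently large $q$.}
\end{equation}
Fraser and Wheeler \cite{FW1} showed that it has positive Fourier dimension for decreasing $\psi$ of finite order greater than $\frac{3+\sqrt5}{2}$. They then reached small orders by adapting \cite{K80}.

\begin{thm}[Fraser--Wheeler \cite{FW2}]\label{FWthm}
Let $\psi:\mathbb N\to(0,\infty)$ satisfy $q^2\psi(q)\le1$ and $q^2\psi(q)\to0$, and suppose that $-\log\psi(q)/\log q$ tends to a limit $\tau<\frac{13+\sqrt{73}}{8}$. Then $\Exact(\psi)$ has positive Fourier dimension.
\end{thm}

Tan and Zhou \cite{TZ} applied the same method to a related set, in the same range of orders. He, Li and Wang \cite{HLW} recently found the value $2/\tau$ for the Fourier dimension of $\Exact(\psi)$ when $q\psi(q)$ is non-increasing and $\tau>2$. They use a weaker notion of Fourier dimension, in which the set need only have full measure rather than contain the support. Their result also leaves out the case $\tau=2$ of Theorem \ref{FWthm}, where $q^2\psi(q)$ may tend to zero arbitrarily slowly.

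We prove the following statement, which contains Theorem \ref{FWthm}.

\begin{thm}\label{mainthm}
Let $\psi:\mathbb N\to(0,\infty)$ be any function such that
\begin{equation}\label{hyp}
\lim_{q\to\infty}q^2\psi(q)=0\qquad\text{and}\qquad\limsup_{q\to\infty}\frac{-\log\psi(q)}{\log q}<\infty.
\end{equation}
Then some compact subset of $\Exact(\psi)$ has positive Fourier dimension.
\end{thm}

\begin{rmk}
Several ingredients are borrowed. Independent blocks with nearly equal continuants come from Kaufman \cite{K80}, and sparse large partial quotients are used by Bugeaud \cite{Bug}. From \cite{FW2} we take the combination of these two, the rounding of the large partial quotients to a coarse grid, and the division into typical and exceptional scales. Applying Cauchy--Schwarz and then enlarging a thin set of vectors to all lattice points is a standard treatment of bilinear sums, used for continuants by Bourgain and Kontorovich \cite{BK}; see \cite{Sah} for related uses of Cauchy--Schwarz in Fourier decay. The differencing in Section \ref{sec:osc} is van der Corput's.
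\end{rmk}

\begin{rmk}
Our decay exponent is very small. We do not recover the explicit bounds or the inhomogeneous results of \cite{FW1,HLW}.
\end{rmk}

\section{Notation}
Put $e(x)=e^{2\pi ix}$. A \textbf{word} is a nonempty finite sequence $G=(c_1,\dots,c_t)$ of positive integers, and $G\cdot F$ denotes concatenation. Define $M_G:[0,1]\to[0,1]$ by
\[M_G(y)=[0;c_1,\dots,c_{t-1},c_t+y],\]
so that $M_{G\cdot F}=M_G\circ M_F$. The continuants $K(G)$ and $K'(G)$ are the denominators of $[0;c_1,\dots,c_t]$ and $[0;c_1,\dots,c_{t-1}]$.

All the facts we use about continued fractions are classical \cite{Kh}. If $(q,q')=(K(G),K'(G))$ and $M_F(0)=r/s$ in lowest terms, then
\begin{align}
M_G(y)&=M_G(0)+\frac{(-1)^t\,y}{q(q+q'y)},&&\text{so}\quad|M_G(y)-M_G(0)|\le K(G)^{-2},\label{mobius}\\
K(G\cdot F)&=sq+rq',&&\text{so}\quad K(G)K(F)\le K(G\cdot F)\le2K(G)K(F).\label{glue}
\end{align}
A given rational equals $M_G(0)$ for at most two words $G$. Since $q'/q=[0;c_t,\dots,c_1]$, a given pair $(q,q')$ also arises from at most two words.

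We write $Y\lesssim Z$ for $Y\le CZ$, and $Y=N^{a+O(\epsilon)}$ for $N^{a-C\epsilon}\le Y\le N^{a+C\epsilon}$. The constant in $O(\epsilon)$ depends only on the integer $A$ introduced below. In Sections \ref{sec:osc} and \ref{sec:comb}, all other constants depend only on $A$ and $\epsilon$.

\section{Outline}
Section \ref{sec:enc} gives a condition on partial quotients that places a number in $\Exact(\psi)$. Section \ref{sec:osc} bounds one exponential sum over lattice points, and Section \ref{sec:geom} constructs the measure. Section \ref{sec:comb} turns the exponential sum bound into an estimate for random words, Proposition \ref{key}, from which Section \ref{sec:end} deduces the theorem. The Appendix proves the two textbook inequalities used in Section \ref{sec:osc}.

The difficulty in the problem is that each large partial quotient depends on the partial quotients before it. However, it depends on them only through their continuant, and Proposition \ref{key} tolerates an \emph{arbitrary} restriction on that continuant. This is the source of the simplification. It removes the classification and approximation of conditional measures carried out in \cite{FW2}. The ball conditions of that paper are replaced by a count of fractions, and we need no lower bounds for cylinders, no Hausdorff dimension estimates and no stationary phase.

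\section{Encoding numbers of exact order}\label{sec:enc}
Fix $\psi$ satisfying \eqref{hyp}. To account for unreduced fractions we follow Catlin \cite{Cat} in taking a maximum over multiples:
\[\psi^*(q):=\max_{m\ge1}\psi(mq),\qquad\rho(q):=\frac1{q^2\psi^*(q)}.\]
By \eqref{hyp}, $\rho(q)$ tends to infinity and grows at most polynomially.

Let $\mathcal B:=\{\lceil2^{\sqrt j}\rceil:j\ge1\}$. This set has at most $(\log_2Y)^2$ elements up to $Y$, and the ratio of its consecutive elements tends to $1$. Let $\beta(q)$ be the least element of $\mathcal B$ with $\beta(q)\ge\rho(q)$. Then $\beta(q)/\rho(q)\to1$, and we may fix a positive integer $T$ such that
\begin{equation}\label{Tdef}
2q\beta(q)\le q^T\quad\text{for all }q\ge2.
\end{equation}

\begin{lem}\label{encode}
Let $x=[0;c_1,c_2,\dots]$ have convergents $p_t/q_t$. If $c_{t+1}\le\beta(q_t)$ for all large $t$, with equality infinitely often, then $x\in\Exact(\psi)$.
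\end{lem}
\begin{proof}
The classical bounds $(c_{t+1}+2)^{-1}<q_t^2|x-p_t/q_t|<c_{t+1}^{-1}$ can be written as
\[\frac{\rho(q_t)}{c_{t+1}+2}<\frac{|x-p_t/q_t|}{\psi^*(q_t)}<\frac{\rho(q_t)}{c_{t+1}}.\]
When $c_{t+1}=\beta(q_t)$ we get $|x-p_t/q_t|<\psi(mq_t)$ for some $m$, and the pairs $(mp_t,mq_t)$ give \eqref{upper}.

Now fix $\eta\in(0,1)$. Only finitely many reduced fractions satisfy $|x-p/q|<(1-\eta)\psi^*(q)$. For convergents this follows from the left inequality above. For other fractions it follows from Legendre's bound $|x-p/q|\ge1/(2q^2)$. If any pair $(p,q)$ satisfies $|x-p/q|<(1-\eta)\psi(q)$, then by the definition of $\psi^*$ it reduces to one of these finitely many fractions. As $x$ is irrational, this bounds $\psi(q)$ away from zero, and so bounds $q$. Hence \eqref{lower} holds.
\end{proof}

\section{The oscillation argument}\label{sec:osc}
We use two standard inequalities (see \cite[Chapter 2]{GK} or the Appendix). For $g:\mathbb Z^2\to\mathbb C$, write $\Delta_{\bv}g(\bq)=g(\bq+\bv)\overline{g(\bq)}$.

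\begin{lem}[van der Corput]\label{vdc}
Let $g:\mathbb Z^2\to\mathbb C$ be supported in $[0,X]^2$, with $X\ge1$ and $|g|\le1$. Let $R\in\mathbb N$ and $\bv_1,\dots,\bv_A\in\mathbb Z^2$ satisfy $R|\bv_i|\le X$. Then
\[\Big|X^{-2}\sum g\Big|^{2^A}\lesssim\frac1R+\max_{1\le h_1,\dots,h_A\le R}\Big|X^{-2}\sum\Delta_{h_A\bv_A}\cdots\Delta_{h_1\bv_1}g\Big|.\]
\end{lem}

\begin{lem}[Kusmin--Landau]\label{KL}
Let $f$ be a real $C^1$ function on a bounded interval $I$, with $f'$ monotonic and $0<\lambda\le|f'|\le1/2$. Then $\big|\sum_{t\in I\cap\mathbb Z}e(f(t))\big|\lesssim1/\lambda$.
\end{lem}

The sum we need contains two unknown signs. Each is constant in one direction, so differencing in that direction removes it.

\begin{lem}\label{osc}
Let $A\ge5$ be an integer, let $\epsilon>0$ be sufficiently small in terms of $A$, and let $N$ be sufficiently large in terms of both. Put $X=N^{2+2\epsilon}$ and $\Omega=[N^2,X]\times[0,X]$. Suppose that reduced fractions $r/s,\tilde r/\tilde s\in[0,1]$ and points $y,\tilde y\in[0,1]$ satisfy
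\begin{equation}\label{sep}
N\le s,\tilde s\le N^{1+\epsilon},\qquad\Big|y-\frac rs\Big|\le\frac1{s^2},\qquad\Big|\tilde y-\frac{\tilde r}{\tilde s}\Big|\le\frac1{\tilde s^2},\qquad\Big|\frac rs-\frac{\tilde r}{\tilde s}\Big|\ge N^{-11\epsilon}.
\end{equation}
Then for $N^5\le|\xi|\le N^A$ and any $\chi:\mathbb Z\to\{-1,1\}$, the sum
\[\Sigma:=\sum_{(q,q')\in\Omega\cap\mathbb Z^2}\chi(sq+rq')\,\chi(\tilde sq+\tilde rq')\,e\left(\frac{\xi(y-\tilde y)}{(q+q'y)(q+q'\tilde y)}\right)\]
satisfies $|\Sigma|\lesssim X^2N^{-8\epsilon}$.
\end{lem}
\begin{proof}
\emph{Derivatives of the phase.} Write $S=q+q'y$ and $\tilde S=q+q'\tilde y$, so that the phase is $\Phi=\xi(y-\tilde y)/(S\tilde S)$. Let $D=\bw\cdot\nabla$ and $\tilde D=\tilde\bw\cdot\nabla$, where $\bw=(-r,s)$ and $\tilde\bw=(-\tilde r,\tilde s)$. The derivatives of $S$ and $\tilde S$ are constants; for example, $DS=sy-r$ and $D\tilde S=s\tilde y-r$. By \eqref{sep},
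\[|DS|,\,|\tilde D\tilde S|\le N^{-1},\qquad|D\tilde S|,\,|\tilde DS|=N^{1+O(\epsilon)},\qquad|y-\tilde y|=N^{O(\epsilon)},\]
and $S,\tilde S=N^{2+O(\epsilon)}$ on $\Omega$. For $j\le A+1$, expand $\tilde DD^j(S^{-1}\tilde S^{-1})$ by the product rule. One term is
\[(-1)^{j+1}j!\,\frac{(\tilde DS)(D\tilde S)^j}{S^2\tilde S^{j+1}},\]
of size $N^{-j-5+O(\epsilon)}$. Every other term contains $DS$ or $\tilde D\tilde S$, and so is at most $N^{-j-7+O(\epsilon)}$. Therefore $\tilde DD^j\Phi$ has constant sign on $\Omega$, and
\begin{equation}\label{deriv}
|\tilde DD^j\Phi|=|\xi|\,N^{-j-5+O(\epsilon)}.
\end{equation}

\emph{Differencing.} Set
\[R=\big\lceil N^{2^{A+3}\epsilon}\big\rceil,\qquad H=\big\lceil(N^{A+9/2}/|\xi|)^{1/A}\big\rceil,\qquad\bv_1=H\tilde\bw,\qquad\bv_2=\dots=\bv_A=H\bw.\]
Since $|\xi|\le N^A$, the product $H^A|\xi|$ is comparable to $N^{A+9/2}$. Since $|\xi|\ge N^5$, we have $R|\bv_i|\le N^{2-1/(2A)+O(\epsilon)}\le X$. Apply Lemma \ref{vdc} to the summand $g$ of $\Sigma$, extended by zero outside $\Omega$. As $R^{-1/2^A}\le N^{-8\epsilon}$, it suffices to show that
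\begin{equation}\label{goal}
X^{-2}\Big|\sum g^*\Big|\lesssim\frac1R,\qquad\text{where }g^*=\Delta_{h_A\bv_A}\cdots\Delta_{h_1\bv_1}g\text{ and }1\le h_i\le R.
\end{equation}

The operators $\Delta_{\bv}$ commute and respect products. A difference along $\bw$ turns $\chi(sq+rq')$ into $1$, and a difference along $\tilde\bw$ does the same to $\chi(\tilde sq+\tilde rq')$. Hence $g^*=\mathbf 1_{\Omega^*}\,e(\Phi^*)$. Here $\Omega^*$ is the (possibly empty) rectangle of points $\bq$ such that $\bq+\sum u_ih_i\bv_i\in\Omega$ for all $u\in[0,1]^A$, and
\[\Phi^*(\bq)=h_1\cdots h_A\,H^A\int_{[0,1]^A}(\tilde DD^{A-1}\Phi)\Big(\bq+\sum u_ih_i\bv_i\Big)\,du.\]
By \eqref{deriv} with $j=A$ and $j=A+1$, on $\Omega^*$ we have
\[|D\Phi^*|=H^A|\xi|\,N^{-A-5+O(\epsilon)}=N^{-1/2+O(\epsilon)}\qquad\text{and}\qquad D^2\Phi^*\ne0.\]

\emph{Summing along lines.} The form $sq+rq'$ takes at most $N^{3+O(\epsilon)}$ values on $\Omega^*\cap\mathbb Z^2$. Since $\gcd(r,s)=1$, each level set is an arithmetic progression with difference $\bw$. By Lemma \ref{KL}, the sum of $e(\Phi^*)$ over such a progression is at most $N^{1/2+O(\epsilon)}$ in modulus. Thus $X^{-2}|\sum g^*|\le N^{-1/2+O(\epsilon)}$, which gives \eqref{goal} for small $\epsilon$.
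\end{proof}

\section{The geometric argument}\label{sec:geom}
Let $L$ be a large integer. A \textbf{block} is a word $W$ of even length with $L\le K(W)<2L$; its entries are less than $2L$. Each rational in $(0,1)$ has exactly one expansion of even length, so the set $\mathcal W$ of blocks satisfies
\[\#\mathcal W=\sum_{L\le q<2L}\varphi(q)\gtrsim L^2,\]
where $\varphi$ is Euler's function. No block is a proper initial segment of another, because appending two or more entries at least doubles a continuant.

Put $n_k=(4T)^kk!$ for $k\ge0$. Choose $W_1,W_2,\ldots$ independently and uniformly from $\mathcal W$, and let
\[x=[0;W_1,\dots,W_{3n_1},b_1,W_{3n_1+1},\dots,W_{3n_2},b_2,\dots],\qquad b_k:=\beta(K(G_{3n_k})),\]
where $G_m$ denotes the initial segment of this expansion that ends with $W_m$. Let $\mu$ be the law of $x$. The possible values of $x$ form a continuous image of the compact space $\mathcal W^{\mathbb N}$, and they all lie in $\Exact(\psi)$ by Lemma \ref{encode}. So $\mu$ is supported on a compact subset of $\Exact(\psi)$.

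\begin{dfn}
A random word $G$ is \textbf{$(Q,\epsilon)$-regular} if $Q\le K(G)\le Q^{1+\epsilon}$ always holds and $G$ takes each value with probability at most $Q^{-2+\epsilon}$.
\end{dfn}

\begin{lem}\label{regular}
Let $0<\epsilon\le1$, and let $L$ be sufficiently large in terms of $\epsilon$. Then:
\begin{enumerate}
\item[(a)] each product $W_{i+1}\cdots W_{i+m}$ is $(L^m,\epsilon)$-regular;
\item[(b)] $G_m$ is $(L^m,\epsilon)$-regular if $12Tn_k/\epsilon\le m\le3n_{k+1}$ for some $k$;
\item[(c)] $b_k\le(4L)^{4Tn_k}$ for all $k\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $L$ so large that $\#\mathcal W\ge L^{2-\epsilon}$ and $4L\le L^{1+\epsilon/3}$. In (a) and (b), the $m$ blocks can be read off from the word from left to right, so each value has probability at most $L^{-(2-\epsilon)m}$. By \eqref{glue}, appending a block multiplies a continuant by a factor between $L$ and $4L$. This proves (a), and also the lower bound and the case $k=0$ of
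\begin{equation}\label{growth}
L^m\le K(G_m)\le(4L)^{m+4Tn_k}\qquad\text{for }m\le3n_{k+1}.
\end{equation}
Suppose \eqref{growth} holds for $k-1$. Since $4Tn_{k-1}\le n_k$, we have $K(G_{3n_k})\le(4L)^{4n_k}$. Then \eqref{glue} and \eqref{Tdef} give $K(G_{3n_k}\cdot b_k)\le(4L)^{4Tn_k}$, which yields (c) and \eqref{growth} for $k$. Finally, for $m$ as in (b), the right side of \eqref{growth} is at most $L^{(1+\epsilon/3)^2m}\le L^{(1+\epsilon)m}$.
\end{proof}

\section{Combining geometry and oscillation}\label{sec:comb}
\begin{pro}\label{key}
For every integer $A\ge5$ there is $\epsilon=\epsilon(A)\in(0,1/10)$ with the following property. Let $G$ and $F$ be independent random words that are $(N^2,\epsilon)$-regular and $(N,\epsilon)$-regular, respectively. Then
\[\Big|\E\,\mathbf 1_{\mathcal Q}\big(K(G\cdot F)\big)\,e\big(\xi M_{G\cdot F}(z)\big)\Big|\lesssim N^{-\epsilon},\]
uniformly over $N^5\le|\xi|\le N^A$, points $z\in[0,1]$ and sets $\mathcal Q\subset\mathbb N$.
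\end{pro}
\begin{proof}
Take $\epsilon<1/10$ small enough for Lemma \ref{osc}. We may assume that $N$ is large. An indicator function is the average of two functions with values $\pm1$, so we may replace $\mathbf 1_{\mathcal Q}$ by such a function $\chi$. Call the resulting expectation $J$.

Write $(q,q')=(K(G),K'(G))$, $y=M_F(z)$, and $M_F(0)=r/s$ in lowest terms. By \eqref{mobius}, \eqref{glue} and Cauchy--Schwarz,
\[|J|^2\le\E_G\left|\E_F\,\chi(sq+rq')\,e\left(\frac{\xi y}{q(q+q'y)}\right)\right|^2.\]
The sign in \eqref{mobius} has been dropped because it only conjugates the inner expectation. The pair $(q,q')$ lies in the rectangle $\Omega$ of Lemma \ref{osc}, and takes each value with probability at most $2N^{-4+2\epsilon}$. We may therefore bound $\E_G$ by $2N^{-4+2\epsilon}$ times the sum over all of $\Omega\cap\mathbb Z^2$. Expand the square using an independent copy $\tilde F$ of $F$, with associated quantities $\tilde r,\tilde s,\tilde y$. Since
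\[\frac y{q(q+q'y)}-\frac{\tilde y}{q(q+q'\tilde y)}=\frac{y-\tilde y}{(q+q'y)(q+q'\tilde y)},\]
we obtain exactly the sum $\Sigma$ of Lemma \ref{osc}:
\[|J|^2\le2N^{-4+2\epsilon}\,\E_{F,\tilde F}|\Sigma|=2N^{6\epsilon}\,\E_{F,\tilde F}\,X^{-2}|\Sigma|.\]

All the conditions in \eqref{sep} hold automatically except the last. Distinct fractions with denominators at most $N^{1+\epsilon}$ are at least $N^{-2-2\epsilon}$ apart, so $\lesssim N^{2-9\epsilon}$ of them lie within $N^{-11\epsilon}$ of a given $r/s$. Each equals $\tilde r/\tilde s$ with probability at most $2N^{-2+\epsilon}$. Thus the last condition fails with probability $\lesssim N^{-8\epsilon}$. On that event we use $|\Sigma|\lesssim X^2$, and otherwise we use Lemma \ref{osc}. This gives $|J|^2\lesssim N^{6\epsilon}N^{-8\epsilon}=N^{-2\epsilon}$.
\end{proof}

\section{Completing the argument}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{mainthm}]
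In the notation of Proposition \ref{key}, set
\[\epsilon_0=\epsilon(6),\qquad A=5\lceil6T/\epsilon_0\rceil,\qquad\epsilon_1=\epsilon(A).\]
Then fix $L$ so large that Lemma \ref{regular} holds for both $\epsilon_0$ and $\epsilon_1$. Constants may now depend on all these parameters. We must show that $|\hat\mu(\xi)|=|\E\,e(\xi x)|$ decays polynomially.

Let $|\xi|$ be large, and choose $k$ with $L^{5n_k}\le|\xi|<L^{5n_{k+1}}$. Truncate $x$ just before $b_{k+1}$ by setting $x_k=M_{G_{3n_{k+1}}}(0)$. By \eqref{mobius} and \eqref{growth}, $|x-x_k|\le L^{-6n_{k+1}}\le|\xi|^{-6/5}$, so
\[\E\,e(\xi x)=\E\,e(\xi x_k)+O(|\xi|^{-1/5}).\]
For an integer $n<n_{k+1}$ chosen below, put
\[N=L^n,\qquad G=G_{2n},\qquad F=W_{2n+1}\cdots W_{3n},\qquad z=[0;W_{3n+1},\dots,W_{3n_{k+1}}].\]
Then $G$, $F$ and $z$ are independent, being functions of disjoint sets of blocks. By Lemma \ref{regular}(a), $F$ is both $(N,\epsilon_0)$-regular and $(N,\epsilon_1)$-regular.

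\paragraph*{Case 1: the typical scales $|\xi|\ge L^{An_k}$.}
Take $n=\lfloor\frac15\log_L|\xi|\rfloor$, so that $N^5\le|\xi|\le N^6$. The choice of $A$ gives $2n\ge12Tn_k/\epsilon_0>3n_k$. Hence $G$ is $(N^2,\epsilon_0)$-regular by Lemma \ref{regular}(b). It also contains $b_k$, so $x_k=M_{G\cdot F}(z)$. Conditioning on $z$ and applying Proposition \ref{key} with $\mathcal Q=\mathbb N$, we get
\[|\E\,e(\xi x_k)|\lesssim N^{-\epsilon_0}\le|\xi|^{-\epsilon_0/6}.\]

\paragraph*{Case 2: the exceptional scales $|\xi|<L^{An_k}$.}
Take $n=n_k$, so that $N^5\le|\xi|\le N^A$. As $k$ is large, $2n\ge12Tn_{k-1}/\epsilon_1>3n_{k-1}$. Hence $G$ is $(N^2,\epsilon_1)$-regular and $G\cdot F=G_{3n_k}$. It follows that $x_k=M_{G\cdot F}(1/(b_k+z))$ with $b_k=\beta(K(G\cdot F))$. Splitting according to the value of $b_k$ gives
\[\E\,e(\xi x_k)=\sum_{b\in\mathcal B}\E\,\mathbf 1_{\beta^{-1}(b)}\big(K(G\cdot F)\big)\,e\left(\xi M_{G\cdot F}\Big(\frac1{b+z}\Big)\right).\]
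By Lemma \ref{regular}(c) and the sparseness of $\mathcal B$, only $O(n^2)$ terms are nonzero. In each term we condition on $z$ and apply Proposition \ref{key} with $\mathcal Q=\beta^{-1}(b)$. This gives
\[|\E\,e(\xi x_k)|\lesssim n^2N^{-\epsilon_1}\lesssim|\xi|^{-\epsilon_1/(2A)}.\]

In both cases $|\hat\mu(\xi)|\lesssim|\xi|^{-\delta}$ with $\delta=\min\{\epsilon_0/6,\,\epsilon_1/(2A)\}>0$.
\end{proof}

\appendix
\section{Appendix: Estimates of van der Corput and Kusmin--Landau}
We recall the usual proofs.

\begin{proof}[Proof of Lemma \ref{vdc}]
Write $\sum g=\sum_{\bq}R^{-1}\sum_{i=1}^Rg(\bq+i\bv_1)$. Only $O(X^2)$ points $\bq$ contribute. Apply Cauchy--Schwarz in $\bq$, expand the square and separate the $R$ diagonal terms to get
\[\Big|X^{-2}\sum g\Big|^2\lesssim\frac1R+\max_{1\le h\le R}\Big|X^{-2}\sum\Delta_{h\bv_1}g\Big|.\]
The function $\Delta_{h\bv_1}g$ satisfies the same hypotheses as $g$. Square this inequality and repeat with $\bv_2,\dots,\bv_A$.
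\end{proof}

\begin{proof}[Proof of Lemma \ref{KL}]
We may assume $f'>0$ and discard the last term of the sum. The increments $\theta_t=f(t+1)-f(t)$ are then monotonic and lie in $[\lambda,1/2]$. We have
\[e(f(t))=\kappa_t\big(e(f(t))-e(f(t+1))\big),\qquad\kappa_t=\tfrac12(1+i\cot\pi\theta_t).\]
Both the size and the total variation of $\kappa_t$ are $O(1/\lambda)$, so summation by parts gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} J. Bourgain and A. Kontorovich, On Zaremba's conjecture, \emph{Ann. of Math.} 180 (2014), 137--196.
\bibitem{Bug} Y. Bugeaud, Sets of exact approximation order by rational numbers, \emph{Math. Ann.} 327 (2003), 171--190.
\bibitem{Cat} P. A. Catlin, Two problems in metric Diophantine approximation I, \emph{J. Number Theory} 8 (1976), 282--288.
\bibitem{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, On Weyl's criterion for uniform distribution, \emph{Michigan Math. J.} 10 (1963), 311--314.
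\bibitem{FW1} R. Fraser and R. Wheeler, Fourier dimension estimates for sets of exact approximation order: the well-approximable case, arXiv:2102.02151.
\bibitem{FW2} R. Fraser and R. Wheeler, Fourier dimension estimates for sets of exact approximation order: the badly-approximable case, arXiv:2309.05851.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{HLW} Y. He, B. Li and B. Wang, Fourier dimension for exactly approximable matrices, arXiv:2610.23680.
\bibitem{K80} R. Kaufman, Continued fractions and Fourier transforms, \emph{Mathematika} 27 (1980), 262--267.
\bibitem{K81} R. Kaufman, On the theorem of Jarn\'ik and Besicovitch, \emph{Acta Arith.} 39 (1981), 265--267.
\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.
\bibitem{QR} M. Queff\'elec and O. Ramar\'e, Analyse de Fourier des fractions continues \`a quotients restreints, \emph{Enseign. Math.} 49 (2003), 335--356.
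\bibitem{Sah} T. Sahlsten, Fourier transforms and iterated function systems, arXiv:2311.00585.
\bibitem{TZ} B. Tan and Q.-L. Zhou, Quantitative Diophantine approximation and Fourier dimension of sets: Dirichlet non-improvable numbers versus well-approximable numbers, arXiv:2409.03331.
\end{thebibliography}
\end{document}
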